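\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\kf}{\mathfrak k}
\newcommand{\p}{\partial}
\newcommand{\w}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\As}{\mathsf A}
\newcommand{\Bs}{\mathsf B}
\newcommand{\Ds}{\mathsf D}
\newcommand{\ad}{\operatorname{ad}}
\numberwithin{equation}{section}

\begin{document}

\title{Initial behavior of the Yang-Mills heat flow via complex time.}
\author{Claude}
\date{Autonomous unpublished manuscript}
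\maketitle

\begin{abstract}
Charalambous and Gross bounded the $L^2$, $L^6$ and covariant $H_1$ norms, as
$t\downarrow 0$, of all time derivatives of a finite action solution to the
Yang-Mills heat equation over $\R^3$ or a bounded convex region. We give a short
proof with no induction on the order of the derivative. One contraction argument
continues the solution to complex time, and the bounds follow from Cauchy's
inequalities and scaling. The proof applies directly to strong solutions, for all
$t>0$, and needs no smallness of the initial data.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this article is a short proof of the theorem of Charalambous and Gross
\cite{CG3} on the rate at which the time derivatives of a Yang-Mills heat flow can
blow up as $t\downarrow 0$. Fix a region $M\subset\R^3$ and a compact connected
Lie group with Lie algebra $\kf$. A connection form $A=\sum_j A_j\,dx^j$, with
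$\kf$ valued coefficients, has curvature $B=dA+\frac12[A\wedge A]$. The flow is
\begin{equation}\label{ymh}
A'(t)=-d_{A(t)}^*B(t).
\end{equation}

Gauge invariance makes \eqref{ymh} only weakly parabolic, and $A(t)$ need not gain
any spatial regularity. Existence and uniqueness for $H_1$ data were established
by R{\aa}de \cite{Ra} on closed three-manifolds, and in \cite{CG1} in the presence
of a boundary. Gross \cite{G1} treated the critical space $H_{1/2}$. For such data
$\|B(t)\|_2$ may be unbounded near $t=0$, and the size of a solution is measured
by its action, defined in \eqref{action} below. The main theorem of \cite{CG3}
bounds every time derivative $A^{(n)}$ and $B^{(n)}$ in terms of the action; see
also the survey \cite{Ch}. Its proof expresses the covariant exterior derivatives
and coderivatives of these forms through other time derivatives, deduces
differential inequalities for each $n$, and carries four families of weighted
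estimates through a simultaneous induction. The computations are made for smooth
solutions, which \cite{G1} supplies for small data and short time. Related
covariant smoothing estimates over $\R^3$ and $\R^4$ appear in \cite{Oh,OT}.

Our proof rests on two observations. First, all four families follow from one
estimate at a fixed time, which bounds the derivatives at time $t$ by a multiple
of $\|B(t/2)\|_2$. Their integral parts come from integrating this estimate.
Second, that estimate is Cauchy's inequality. Rescaling makes the curvature small
in $L^2$. The form $A'$ then solves a small perturbation of a heat equation with a
fixed self-adjoint generator, and a contraction solves this equation for complex
time as easily as for real time. No equation of higher order is needed.

Bounding time derivatives by means of complex time is a classical technique for
the Navier-Stokes equations \cite{Ma,FT}. We introduce complex time through a
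dilation parameter, which is Angenent's parameter trick \cite{An}. The equation
for $A'$ is the augmented variational equation of Gross \cite{G2}, who also solved
it by freezing the connection at one time and using a contraction. The covariant
Gaffney-Friedrichs inequality comes from \cite{CG1}. We prove the forms of these
tools that we need. Only classical linear analysis is quoted, and no result of
\cite{CG1,CG3,G1,G2} is assumed.

We consider the same regions and boundary conditions as \cite{CG3}. The proof also
covers Marini boundary conditions, which that paper left to later work.

\section{Statement of Results}

\subsection{Notation.}

The region $M$ is $\R^3$ or the closure of a bounded convex open subset of $\R^3$
with smooth boundary. Conditions on $\p M$ are void when $M=\R^3$. We fix an $Ad$
invariant inner product on $\kf$. Forms may have mixed degree and coefficients in
the complexification of $\kf$, with the bracket extended bilinearly and the inner
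product extended to a Hermitian one. We call a $\kf$ valued form \emph{real}.
Connection forms are always real. The $L^2$ inner product is $(\cdot,\cdot)$, and
$W_1$ is the space of forms that lie in $L^2(M)$ together with their first
derivatives.

Let $\gamma_j$ be exterior multiplication by $dx^j$ minus its adjoint. The
$\gamma_j$ are skew-adjoint, anticommute, and have square $-1$. For a 1-form $a$
and a connection form $A\in W_1$ put
\[
\Gamma(a)=\sum_j\gamma_j\ad a_j,\qquad D=\sum_j\gamma_j\p_j=d+d^*,\qquad
D_A=D+\Gamma(A)=d_A+d_A^*.
\]
The operator $\Gamma(a)$ is complex linear in $a$ and symmetric when $a$ is real.
With $\p_j^A=\p_j+\ad A_j$ and $\nabla^A=(\p_1^A,\p_2^A,\p_3^A)$, define
\[
\|\w\|_{H_1^A}^2=\|\nabla^A\w\|_2^2+\|\w\|_2^2 .
\]
Choose $\kappa\ge1$ so that $\|f\|_6^2\le\kappa^2(\|\nabla f\|_2^2+\|f\|_2^2)$ for
scalar functions on $M$. Since $|\nabla|\w||\le|\nabla^A\w|$, H\"older's inequality
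gives, for $a,\w\in W_1$,
\begin{equation}\label{sob}
\|\w\|_p\le\kappa\|\w\|_{H_1^A}\ \ (2\le p\le6),\qquad
\big\|\,|a|\,|\w|\,\big\|_2\le\kappa^2\|a\|_{H_1^A}\|\w\|_{H_1^A}.
\end{equation}

\subsection{Strong solutions and boundary conditions.}

\begin{definition}{\rm
A \emph{strong solution} over an open interval $I$ is a family of connection forms
$A(t)$, $t\in I$, which is continuous into $W_1$ and continuously differentiable
into $L^2$, and for which $B(t)\in W_1$ and \eqref{ymh} holds at each $t\in I$.
We always require one of the following conditions on $\p M$, the same one for all
$t\in I$:
\[
(N)\quad B(t)_{norm}=0,\qquad\qquad (D)\quad A(t)_{tan}=0\ \text{ and }\ B(t)_{tan}=0.
\]
A strong solution over $(0,\infty)$ has \emph{finite action} if
\begin{equation}\label{action}
\rho(t):=\frac12\int_0^ts^{-1/2}\|B(s)\|_2^2\,ds
\end{equation}
is finite for some $t>0$. It is then finite for all $t$, by \eqref{energy} below.
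}\end{definition}

Condition $(N)$ is the Marini condition. The Neumann conditions of \cite{CG3}
consist of $(N)$ and $A(t)_{norm}=0$. Thus every strong solution over $[0,\infty)$
in the sense of that paper is a strong solution over $(0,\infty)$ in our sense.

\subsection{The Main Theorem.}

\begin{theorem}\label{main}
Let $A(\cdot)$ be a strong solution over $(0,\infty)$ with finite action. Then
$A(\cdot)$ and $B(\cdot)$ are real analytic functions into $W_1$. There is a
constant $c_0$, depending only on $\kappa$ and $\kf$, such that with
\[
C_n(t)=c_0^{\,n+1}(n!)^2\big(1+t+\rho(t)^2\big)^{2n+3}\rho(t)
\]
the following hold for all $t>0$ and $n\ge1$.
\begin{align}
t^{2n-\frac12}\|A^{(n)}(t)\|_2^2+\int_0^ts^{2n-\frac12}\|B^{(n)}(s)\|_2^2\,ds
  &\le C_n(t),\tag{$\mathcal A_n$}\\
t^{2n-\frac12}\|B^{(n-1)}(t)\|_6^2+\int_0^ts^{2n-\frac12}\|A^{(n)}(s)\|_6^2\,ds
  &\le C_n(t),\tag{$\mathcal B_n$}\\
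t^{2n+\frac12}\|B^{(n)}(t)\|_2^2+\int_0^ts^{2n+\frac12}\|A^{(n+1)}(s)\|_2^2\,ds
  &\le C_n(t),\tag{$\mathcal C_n$}\\
t^{2n+\frac12}\|A^{(n)}(t)\|_6^2+\int_0^ts^{2n+\frac12}\|B^{(n)}(s)\|_6^2\,ds
  &\le C_n(t).\tag{$\mathcal D_n$}
\end{align}
The inequality $(\mathcal C_0)$ holds as well.
\end{theorem}

\begin{corollary}\label{cor}
The inequalities $(\mathcal B_n)$ and $(\mathcal D_n)$ remain true when each $L^6$
norm is replaced by the $H_1^A$ norm, with $A$ taken at the same time as the
argument of the norm.
\end{corollary}

\begin{remark}{\rm
The function $C_n$ is a polynomial in $t$ and $\rho(t)$. Its coefficients are
non-negative and independent of the solution, and it has no constant term. It is
therefore a standard dominating function in the terminology of \cite{CG3}. So
these statements contain Theorem 2.8 and Corollary 2.10 of that paper, where it is
also assumed that $\|A(0)\|_{H_{1/2}}$ is small and that $t$ lies in some interval
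$(0,T)$.
}\end{remark}

\section{The equation for $A'$}

For a smooth solution on a bounded region, the identities of this section follow
by differentiating \eqref{ymh} and the definition of $B$. We verify them for
strong solutions, which makes a smoothing theorem unnecessary. In this section
only, constants $C$ may depend on the solution.

\subsection{The operator $D_A$.}

\begin{notation}{\rm
Let $H$ be the space of all $L^2$ forms. Let $V$ consist of the forms in $W_1$
with $\w_{norm}=0$ in case $(N)$, or with $\w_{tan}=0$ in case $(D)$. Its smooth,
compactly supported elements are dense in it. Denote the antidual of $V$ by $V^*$,
so that $V\subset H\subset V^*$ and $L^p\subset V^*$ for $6/5\le p\le2$.
}\end{notation}

We will use Green's formula $(d_A\alpha,\beta)=(\alpha,d_A^*\beta)$, valid for
$\alpha,\beta\in W_1$ if $\alpha_{tan}=0$ or $\beta_{norm}=0$. We also need the
following classical fact about the flat operator; see \cite{AM,Mi}. For $M=\R^3$
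it follows from the Fourier transform.

\begin{theorem}\label{flat}
The operator $D$ with domain $V$ is self-adjoint in $H$, and
$\|\nabla\w\|_2\le\|D\w\|_2$ for $\w\in V$.
\end{theorem}

Let $A\in W_1$ be a connection form. Since
$\|\Gamma(A)\w\|_2\le C\|A\|_6\|\w\|_2^{1/2}\|\w\|_6^{1/2}$, the symmetric operator
$\Gamma(A)$ has $D$-bound zero. By the Kato-Rellich theorem, $D_A$ is self-adjoint
on $V$. Hence $D_A+i:V\to H$ is an isomorphism. By \eqref{sob} it depends
continuously on $A\in W_1$, and therefore so does its inverse. We extend $D_A$ to
an operator $H\to V^*$ by $(D_Af,v)=(f,D_Av)$. Self-adjointness then says that if
$f$ and $D_Af$ both lie in $H$, then $f\in V$.

\subsection{First order identities.}

\begin{lemma}\label{first}
For a strong solution, $B(\cdot)$ is continuous into $V$ and continuously
differentiable into $V^*$. Moreover
\begin{gather}
A'=-D_AB,\qquad B'=D_AA',\label{system}\\
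\frac{d}{dt}\|B\|_2^2=-2\|A'\|_2^2.\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
The first identity is \eqref{ymh} together with the Bianchi identity $d_AB=0$.
Since $A(\cdot)$ is continuous into $W_1$, $B(\cdot)$ is continuous into $H$. Hence
$B=(D_A+i)^{-1}(iB-A')$ is continuous into $V$.

The function $D_AA'$ is continuous into $V^*$. So for the second identity it
suffices to show that $(d/dt)(B,v)=(A',D_Av)$ for smooth, compactly supported, real
$v\in V$ of pure degree. Both sides vanish in degrees one and three. In degree two,
Green's formula gives
\[
(B,v)=(A,d^*v)+\tfrac12([A\wedge A],v),
\]
whose derivative is $(A',d_A^*v)$. In degree zero the left side vanishes. Here
$d_Av\in W_1$, and $(d_Av)_{tan}=0$ in case $(D)$. Green's formula and $Ad$
invariance therefore give $(A',d_Av)=-(B,d_A^2v)=-(B,[B,v])=0$.

Finally, $(d/dt)\|B\|_2^2=2(B',B)=2(A',D_AB)=-2\|A'\|_2^2$.
\end{proof}

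\subsection{The parabolic equation.}

\begin{proposition}\label{reg}
For a strong solution over $I$, the form $w=A'$ lies in $L^2_{loc}(I;V)$ and
satisfies
\begin{equation}\label{weq}
w'+D_A^2w+\Gamma(w)B=0\qquad\text{in }L^2_{loc}(I;V^*).
\end{equation}
\end{proposition}

\begin{proof}
Let $t$ run over a compact interval $J\subset I$ and let $h>0$ be small. Write
$A_+$ and $B_+$ for the values at time $t+h$, and put
\[
w_h=(A_+-A)/h,\qquad b_h=(B_+-B)/h.
\]
The norms $\|w_h\|_2$, $\|A\|_6$ and $\|B\|_6$ are bounded uniformly in $t$ and $h$.

The resolvent $(D+i)^{-1}$ maps $H$ to $V$ and, by duality, $V^*$ to $H$. It is
thus bounded from $L^2$ to $L^2\cap L^6$ and from $L^{6/5}$ to $L^2$. By the
Riesz-Thorin theorem it is bounded from $L^{3/2}$ to $L^3$. Averaging the second
identity in \eqref{system} over $[t,t+h]$ gives
\[
(D+i)w_h=b_h+iw_h-\frac1h\int_t^{t+h}\Gamma(A(s))A'(s)\,ds .
\]
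The last term is bounded in $L^{3/2}$. Consequently
\begin{equation}\label{L3}
\|w_h\|_3\le C(1+\|b_h\|_2).
\end{equation}

The definition of curvature gives $d_Aw_h=b_h-\frac h2[w_h\wedge w_h]$ and
$d_{A_+}w_h=b_h+\frac h2[w_h\wedge w_h]$. By \eqref{ymh} and Green's formula,
\[
(w_h',w_h)=\frac{(B,d_Aw_h)-(B_+,d_{A_+}w_h)}{h}
=-\|b_h\|_2^2-\tfrac12\big(B+B_+,[w_h\wedge w_h]\big).
\]
The last term is at most $C\|B+B_+\|_6\|w_h\|_2\|w_h\|_3$ in absolute value. So
\eqref{L3} yields
\[
\frac{d}{dt}\|w_h\|_2^2+\|b_h\|_2^2\le C.
\]
Integrating, we see that $b_h$ is bounded in $L^2(J;H)$, whence $B'\in L^2(J;H)$.
By \eqref{system} and self-adjointness, $w=(D_A+i)^{-1}(B'+iw)$ lies in $L^2(J;V)$.
We may now differentiate $w=-D_AB$ in $V^*$ by the product rule. This gives
$w'=-D_AB'-\Gamma(w)B$, which is \eqref{weq}.
\end{proof}

\section{Two linear inequalities}

From now on $C$ denotes constants that depend only on $\kappa$ and $\kf$.

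\subsection{The Gaffney-Friedrichs inequality.}

The next lemma is a small curvature version of \cite[Theorem 2.17]{CG1}.

\begin{lemma}\label{GF}
There is an $\ep_1>0$, depending only on $\kappa$ and $\kf$, such that for every
connection form $A\in W_1$ with $\|B\|_2\le\ep_1$,
\[
\tfrac12\|\w\|_{H_1^A}^2\le\|D_A\w\|_2^2+\|\w\|_2^2\le3\|\w\|_{H_1^A}^2,
\qquad \w\in V.
\]
\end{lemma}

\begin{proof}
The upper bound holds because $D_A=\sum_j\gamma_j\p_j^A$. For the lower bound we
may take $\w$ real. Suppose first that $A$ and $\w$ are smooth with compact
support, and let $\nu$ be the outward unit normal. One integration by parts gives
\[
\|D_A\w\|_2^2-\|\nabla^A\w\|_2^2
=\sum_{j<k}\big(\w,\gamma_j\gamma_k[B_{jk},\w]\big)
-\sum_{j\ne k}\int_{\p M}\nu_j\langle\w,\gamma_j\gamma_k\p_k^A\w\rangle .
\]
The boundary term does not depend on $A$. Indeed, choose axes so that $\nu=e_3$ at
a given boundary point. The contribution of $A$ there is
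$\sum_{k=1,2}\langle\w,\gamma_3\gamma_k[A_k,\w]\rangle$. This vanishes because
$\gamma_3\gamma_k$ interchanges tangential and normal forms, while $\w$ is purely
of one kind. Comparing with the case $A=0$ and using Theorem \ref{flat}, we obtain
\[
\|\nabla^A\w\|_2^2\le\|D_A\w\|_2^2+C\|B\|_2\|\w\|_4^2 .
\]
By density this holds for all $A\in W_1$ and $\w\in V$. If $\ep_1$ is small, then
\eqref{sob} bounds the last term by $\frac12\|\w\|_{H_1^A}^2$.
\end{proof}

\subsection{The heat equation in complex time.}

We recall Lions' theorem \cite[Chapter 3, Section 4]{LM}. Suppose that
$L:V\to V^*$ is bounded and that
$\operatorname{Re}(Lu,u)\ge\alpha\|u\|_V^2-\beta\|u\|_2^2$ for some $\alpha>0$ and
$\beta\in\R$. Then $u\mapsto(u'+Lu,\,u(0))$ is an isomorphism from
$L^2(0,1;V)\cap H^1(0,1;V^*)$ onto $L^2(0,1;V^*)\times H$.

\begin{lemma}\label{heat}
Let $\As\in W_1$ be a connection form and $\Ds=D_{\As}$. Give $V$ the norm
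$\|\w\|_V^2=\|\Ds\w\|_2^2+\|\w\|_2^2$ and $V^*$ the dual norm, and put
$X=L^2(0,1;V)$ and $Y=L^2(0,1;V^*)$. For $\operatorname{Re}\lambda>1/2$, $f\in Y$
and $u_0\in H$, the problem
\[
u'+\lambda\Ds^2u=f,\qquad u(0)=u_0,
\]
has a unique solution $u\in X$. The solution operator is holomorphic in $\lambda$,
and
\[
\|u\|_X\le4\big(\|u_0\|_2+\|f\|_Y\big).
\]
\end{lemma}

\begin{proof}
Lions' theorem applies to $L=\lambda\Ds^2$. The isomorphism it provides is affine
in $\lambda$, so its inverse is holomorphic. Pairing the equation with $u$ gives
$(d/ds)\|u\|_2^2+\|\Ds u\|_2^2\le2\|f\|_{V^*}\|u\|_V$, and hence
\[
\frac{d}{ds}\|u\|_2^2+\tfrac12\|u\|_V^2\le\|u\|_2^2+2\|f\|_{V^*}^2 .
\]
Multiply by $e^{-s}$ and integrate.
\end{proof}

\section{Analyticity for small curvature}

\begin{proposition}\label{key}
There is an $\ep_0>0$, depending only on $\kappa$ and $\kf$, with the following
property. Let $A(\cdot)$ be a strong solution over an open interval containing
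$[-2,1]$, and suppose that $\|B(-2)\|_2\le\ep$, where $0<\ep\le\ep_0$. Then
$A(\cdot)$ and $B(\cdot)$ are real analytic into $W_1$ near time zero, and
\begin{equation}\label{cauchy}
\|A^{(n)}(0)\|_{H_1^{A(0)}}+\|B^{(n)}(0)\|_{H_1^{A(0)}}\le C\,4^n\,n!\,\ep,
\qquad n\ge0,
\end{equation}
where the first term is omitted for $n=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: Freezing the connection.} Write $w=A'$. By \eqref{energy} we have
$\|B(t)\|_2\le\ep$ on $[-2,1]$, and there is a time $t_0\in[-2,-1]$ with
$\|w(t_0)\|_2\le\ep$. Put $\As=A(t_0)$ and $\Bs=B(t_0)$, and use the notation of
Lemma \ref{heat}. Take $\ep_0\le\ep_1$, so that Lemma \ref{GF} compares
$\|\cdot\|_V$ with the $H_1^{\As}$ norm.

For $a,\w\in V$ define
\begin{align*}
b(a)&=\Bs+d_{\As}a+\tfrac12[a\wedge a],\\
F(a)\w&=\Ds\Gamma(a)\w+\Gamma(a)\Ds\w+\Gamma(a)^2\w+\Gamma(\w)b(a),
\end{align*}
where $b$ and $\Gamma$ use only the degree one part of their argument. By
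\eqref{sob}, $\Gamma(a)$ has norm at most $C\|a\|_V$, both from $V$ to $H$ and from
$H$ to $V^*$. Hence $b$ is a bounded quadratic polynomial with values in $H$, and
$F$ is one with values in the operators from $V$ to $V^*$. For
$\|a\|_V,\|\tilde a\|_V\le3$ we have
\begin{equation}\label{F}
\|b(a)\|_2\le\ep+C\|a\|_V,\quad \|F(0)\|\le C\ep,\quad
\|F(a)-F(\tilde a)\|\le C\|a-\tilde a\|_V .
\end{equation}
By Proposition \ref{reg}, $A(t)-\As=\int_{t_0}^tw$ lies in $V$. Since
$B=b(A-\As)$, equation \eqref{weq} reads
\begin{equation}\label{frozen}
w'+\Ds^2w=-F(A-\As)\,w .
\end{equation}

\emph{Step 2: The contraction.} Let $z$ be complex with $|z|<1/2$, and put
$\lambda=z-t_0$. Then $\operatorname{Re}\lambda>1/2$ and $|\lambda|<3$. For $v\in X$
set $a_v(s)=\lambda\int_0^sv$, so that $\|a_v(s)\|_V\le3\|v\|_X$. Define
$\Phi_z(v)\in X$ to be the solution $u$ of
\[
u'+\lambda\Ds^2u=-\lambda F(a_v)\,v,\qquad u(0)=w(t_0).
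\]
Lemma \ref{heat} and \eqref{F} show that $\|\Phi_z(0)\|_X\le4\ep$ and that
$\Phi_z$ has Lipschitz constant at most $C(\ep+r)$ on the ball $\|v\|_X\le r$,
whenever $r\le1$. Take $r=8\ep$, and make $\ep_0$ so small that $r\le1$ and
$C(\ep+r)\le1/4$. Then $\Phi_z$ is a contraction on this ball, and
\begin{equation}\label{ball}
\|v\|_X\le r\quad\text{implies}\quad\|\Phi_z(v)\|_X\le\tfrac34r .
\end{equation}
The iterates $\Phi_z^k(0)$ are holomorphic in $z$ and converge uniformly. So the
unique fixed point $v_z$ in the ball is holomorphic in $z$. Therefore
\[
a(z):=(z-t_0)\int_0^1v_z(s)\,ds
\]
is a holomorphic function from the disk $|z|<1/2$ into $V$, with
$\|a(z)\|_V\le3r=24\ep$.

\emph{Step 3: Real $z$.} Let $z$ be real and put $v(s)=w(t_0+\lambda s)$. Then
$v\in X$ and $a_v(s)=A(t_0+\lambda s)-\As$, so \eqref{frozen} says that
$v=\Phi_z(v)$. To see that $v$ lies in the ball, let
$m(\sigma)=\|1_{[0,\sigma]}v\|_X$. On $[0,\sigma]$ we have
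$v=\Phi_z(1_{[0,\sigma]}v)$. By \eqref{ball}, $m(\sigma)\le r$ therefore implies
$m(\sigma)\le\frac34r$. Since $m$ is continuous and $m(0)=0$, it follows that
$m(1)\le r$. Hence $v=v_z$, and
\[
a(z)=A(z)-\As\qquad\text{for real }z.
\]

\emph{Step 4: Cauchy's inequalities.} The operator $\Ds+i$ is an isometry of $V$
onto $H$. Decrease $\ep_0$ so that $\Gamma(a(z)):V\to H$ has norm at most $1/2$.
Then
\[
\beta(z):=\big(\Ds+i+\Gamma(a(z))\big)^{-1}\big(i\,b(a(z))-a'(z)\big)
\]
is holomorphic into $V$. By \eqref{system} it equals $B(z)$ for real $z$. For
$|z|\le1/4$, Cauchy's inequality gives $\|a'(z)\|_V\le C\ep$, and so
$\|\beta(z)\|_V\le C\ep$ by \eqref{F}. Cauchy's inequalities for $a$ and $\beta$ on
the circle $|z|=1/4$ now give \eqref{cauchy} in the norm of $V$. Finally
$A(0)=\As+a(0)$ with $\|a(0)\|_V\le3$, so \eqref{sob} and Lemma \ref{GF} show that
$\|\w\|_{H_1^{A(0)}}\le C\|\w\|_V$.
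\end{proof}

\section{Proof of the Main Theorem}

\begin{remark}{\rm (Strategy.)
We rescale about a time $t>0$ so that Proposition \ref{key} applies. This bounds
the derivatives at time $t$ by a multiple of $\|B(t/2)\|_2$. The Main Theorem then
follows from the definition of the action.
}\end{remark}

Throughout this section $A(\cdot)$ is as in Theorem \ref{main}. Since $\|B(s)\|_2$
is non-increasing, $\rho(t)\ge(t/2)^{1/2}\|B(t/2)\|_2^2$. This and a change of
variable in \eqref{action} give
\begin{equation}\label{half}
t^{1/2}\|B(t/2)\|_2^2\le\sqrt2\,\rho(t),\qquad
\int_0^ts^{-1/2}\|B(s/2)\|_2^2\,ds\le2\sqrt2\,\rho(t).
\end{equation}

\subsection{The bound at a fixed time.}

\begin{lemma}\label{fixed}
The functions $A(\cdot)$ and $B(\cdot)$ are real analytic from $(0,\infty)$ into
$W_1$. For $n\ge0$ let
\[
G_n(t)=t^{2n-1}\|A^{(n)}\|_2^2+t^{2n}\|A^{(n)}\|_{H_1^A}^2
+t^{2n}\|B^{(n)}\|_2^2+t^{2n+1}\|B^{(n)}\|_{H_1^A}^2 ,
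\]
where all forms are taken at time $t$ and the first two terms are omitted for
$n=0$. Let $\mu(t)=4+t+2\ep_0^{-4}\rho(t)^2$. Then
\begin{equation}\label{G}
G_n(t)\le C\,16^n(n!)^2\,\mu(t)^{2n+1}\,\|B(t/2)\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t>0$ and put $\tau=t/\mu(t)$. Then $\tau\le1$ and $\tau\le t/4$, and
$\tau\|B(t/2)\|_2^4\le\ep_0^4$ by \eqref{half}. The form
\[
\tilde A(s,x)=\tau^{1/2}A(t+\tau s,\tau^{1/2}x)
\]
is a strong solution for $s>-4$ over the convex region $\tau^{-1/2}M$. On this
region the Sobolev inequality becomes
$\|f\|_6^2\le\kappa^2(\|\nabla f\|_2^2+\tau\|f\|_2^2)$. As $\tau\le1$, the same
$\kappa$ serves there, and hence so do the same $\ep_0$ and $C$. Moreover
\[
\|\tilde B(-2)\|_2=\tau^{1/4}\|B(t-2\tau)\|_2\le\tau^{1/4}\|B(t/2)\|_2\le\ep_0 .
\]
Apply Proposition \ref{key} with $\ep=\tau^{1/4}\|B(t/2)\|_2$, or with arbitrarily
small $\ep$ if this number is zero. It gives analyticity near $t$. Squaring
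\eqref{cauchy} and returning to the original variables, we find
\begin{multline*}
\tau^{2n-\frac12}\big(\|A^{(n)}\|_2^2+\tau\|\nabla^AA^{(n)}\|_2^2\big)
+\tau^{2n+\frac12}\big(\|B^{(n)}\|_2^2+\tau\|\nabla^AB^{(n)}\|_2^2\big)\\
\le C\,16^n(n!)^2\,\tau^{1/2}\|B(t/2)\|_2^2 .
\end{multline*}
Divide by $\tau^{1/2}$, and use $\tau\le1$ and $t/\tau=\mu(t)\ge1$, to obtain
\eqref{G}.
\end{proof}

\subsection{Integration in time.}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Since $\mu$ is non-decreasing, \eqref{G} and \eqref{half} give, for every $k\ge0$,
\begin{equation}\label{final}
t^{1/2}G_k(t)+\int_0^ts^{-1/2}G_k(s)\,ds\le C\,16^k(k!)^2\mu(t)^{2k+1}\rho(t).
\end{equation}
Every term that we must bound appears on the left of \eqref{final}. For
$(\mathcal A_n)$ take $k=n$. For $(\mathcal C_n)$, including the case $n=0$, take
$k=n$ and $k=n+1$. For the $H_1^A$ version of $(\mathcal B_n)$ take $k=n-1$ and
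$k=n$, and for that of $(\mathcal D_n)$ take $k=n$. The $L^6$ versions then follow
from \eqref{sob}. In each case $k\le n+1$. Since
$\mu(t)\le C(1+t+\rho(t)^2)$ and $(n+1)!\le2^nn!$, all of the resulting bounds are
at most $C_n(t)$ if $c_0$ is large enough.
\end{proof}

\begin{remark}{\rm (Almost strong solutions.)
Both sides of $(\mathcal A_n)$--$(\mathcal D_n)$ are unchanged by a time
independent gauge transformation. The inequalities therefore also hold for the
almost strong solutions of finite action constructed in \cite{G1}, which are gauge
transforms of strong solutions.
}\end{remark}

\end{document}
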